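\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{Pontryagin numbers of real algebraic varieties via B\'ezout's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Laszlo--Viterbo bound for the Pontryagin numbers of an orientable real algebraic manifold of dimension $n$ and real degree $d$. The proof also lowers the order of the bound from $d^{n+1}$ to $d^{n/2+1}$.
\end{abstract}

\section*{Introduction}

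How complicated can the real locus of a smooth projective variety be, given its dimension $n$ and its degree $d$? For Betti numbers the question is an old one, with well-known answers by Thom \cite{Thom} and Milnor \cite{Milnor}. Laszlo and Viterbo \cite{LV} brought the estimate down to the order $d^{n+1}$, and their constant was improved by Kharlamov \cite[\S2.1]{Kh} and Zak \cite{Zak}.

Less has been written on characteristic numbers. Kharlamov bounded the signature of a real fourfold by a Chern number of its complexification, under a global generation hypothesis \cite[\S2.3]{Kh}. The main theorem of \cite{LV} bounds all Pontryagin numbers in terms of $n$ and $d$. Its proof, the only one we have found in the literature, has three stages. An intersection theory with local coefficients for real and complex Schubert cycles compares Pontryagin numbers with Chern numbers. The inequalities of Demailly, Peternell and Schneider \cite{DPS} for nef bundles then reduce these to intersection numbers of divisors. Finally, the Hodge index theorem and a genus bound control the latter.

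The proof below needs none of these stages. A dual Pontryagin number with $q$ factors is a signed count of the solutions of a \emph{linear} system, whose unknowns are a point of the cone over the variety and $2q$ tangent vectors at that point. If the tangents are replaced by short secants, the solutions survive and become points of a linear section of the product of $2q+1$ copies of the cone. By B\'ezout's theorem there are at most $d^{2q+1}$ of them.

Several of the ideas involved are borrowed. Describing characteristic classes by conditions on tangent spaces goes back to Pontryagin \cite{Po}. Bounding a signed count of real points by a count of complex points is the starting point of both \cite{Kh} and \cite{LV}. The passage from secants to tangents is the classical deformation to the normal cone of the diagonal \cite[Chapter 5]{Fu}. The closest earlier form of our counting lemma is Lanciano's inequality $\deg TV\le(\deg V)^2$ \cite[Theorem C]{La}, which answers a question of \cite{JLS} and is also proved by deformation. It is essentially the case $k=1$ of Lemma \ref{secant}. What we add is the use of several tangent vectors at once, and the observation that this count controls the Pontryagin numbers directly.

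\section{Main theorem}

Let $X$ be a connected complex projective manifold of dimension $n\geq1$, with an anti-holomorphic involution $\tau$ whose fixed locus $M$ is not empty. We call $M$ a real algebraic manifold. It need not be connected. As in \cite{LV}, it has \emph{real degree} $d$ if $X$ carries a very ample line bundle $H$ with $\tau^*H\simeq\overline H$ and $c_1(H)^n=d$. We then regard $X$ as a subvariety of degree $d$ of some $\C P^{N-1}$, defined over $\R$, with $M=X\cap\R P^{N-1}$.\footnote{The isomorphism lifts $\tau$ to an antilinear map of $H$. The square of this lift is a constant, which is positive, as one sees over a point of $M$. After rescaling, the lift is an involution, and a basis of invariant sections gives the embedding.}

Suppose that $M$ is oriented. For a sequence $I=(i_1,\dots,i_q)$ of positive integers with sum $n/4$, put $p_I(M)=\langle p_{i_1}\cdots p_{i_q},[M]\rangle$, where $p_i\in H^{4i}(M)$ is the $i$-th Pontryagin class. Let $\nu(k)$ be the number of partitions of $k$, with $\nu(k)=0$ if $k$ is not an integer.

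\begin{theorem}\label{main}
Let $M$ be an oriented real algebraic manifold of dimension $n$ and real degree $d$. If $4$ divides $n$, all its Pontryagin numbers satisfy
$$|p_I(M)|\le d\,(d^2+1)^{n/4}.$$
For every $n$, the oriented real algebraic manifolds of dimension $n$ and real degree at most $d$ represent at most
$$2^{\nu(n)}\bigl(2d(d^2+1)^{n/4}+1\bigr)^{\nu(n/4)}$$
oriented cobordism classes.
\end{theorem}

For $n\ge4$ we have $d^2+1\le(d+n-2)^2$. The theorem therefore contains the main theorem of \cite{LV}, whose bound is $2^{n^2+3n}d(d+n-2)^n$. It is proved in Sections \ref{s-lemma} to \ref{s-proof}.

The same counting lemma recovers the second theorem of \cite{LV}, in which the constant is $2^{n^2+2}$ instead of $n+1$. Write $b$ for the sum of the mod $2$ Betti numbers.

\begin{theorem}\label{betti}
A smooth complex projective variety $X$ of pure dimension $n$ and degree $d$ satisfies $b(X)\le(n+1)d^{n+1}$. The same bound holds for the real locus of any real structure on $X$.
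\end{theorem}

Theorem \ref{betti} is not new, and \cite{Kh,Zak} have better constants. It is treated in Section \ref{s-betti} and plays no part in the proof of Theorem \ref{main}.

\section{A lemma on tangents and secants}\label{s-lemma}

A zero of a map from a manifold to a vector space of the same dimension is \emph{nondegenerate} if the differential is invertible there. On a variety, we also require it to be a smooth point.

Let $W\subset\C^N$ be an algebraic variety of pure dimension $r$. Its degree is the number of zeros on $W$ of a general affine map $\C^N\to\C^r$. Nondegenerate zeros survive small perturbations, so \emph{every} affine map $\C^N\to\C^r$ has at most $\deg W$ nondegenerate zeros on $W$. We shall also use the inequality
$$\deg(W\times W')\le\deg W\cdot\deg W'.$$
This is B\'ezout's inequality $\deg(Z\cap Z')\le\deg Z\cdot\deg Z'$ \cite[Theorem 1]{He}, applied to $Z=W\times\C^{N'}$ and $Z'=\C^N\times W'$.

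For $V\subset\C^N$ of pure dimension $r$, set
$$T^kV=\{(x,v_1,\dots,v_k)\mid x\text{ is a smooth point of }V,\ v_1,\dots,v_k\in T_xV\}.$$
This is a complex submanifold of $(\C^N)^{k+1}$ of dimension $(k+1)r$.

\begin{lemma}\label{secant}
If $V$ has degree $d$, an affine map $A:(\C^N)^{k+1}\to\C^{(k+1)r}$ has at most $d^{k+1}$ nondegenerate zeros on $T^kV$.
\end{lemma}

\begin{proof}
For $\eps\ne0$ consider
$$V_\eps=\{(x,v_1,\dots,v_k)\mid x,\ x+\eps v_1,\ \dots,\ x+\eps v_k\in V\}.$$
It is the image of $V^{k+1}$ under a linear automorphism, so $A$ has at most $d^{k+1}$ nondegenerate zeros on $V_\eps$.

Let $a$ be a nondegenerate zero of $A$ on $T^kV$, and let $\varphi$ be a local holomorphic parametrization of $V$ near the base point of $a$. The map
$$\Phi_\eps(z,w_1,\dots,w_k)=\Bigl(\varphi(z),\frac{\varphi(z+\eps w_1)-\varphi(z)}{\eps},\dots,\frac{\varphi(z+\eps w_k)-\varphi(z)}{\eps}\Bigr)$$
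extends holomorphically to $\eps=0$, where the quotients become $d\varphi_z(w_j)$. Thus $\Phi_0$ is a local parametrization of $T^kV$ near $a$, while for small $\eps\neq0$ the map $\Phi_\eps$ is a local parametrization of $V_\eps$. Apply the implicit function theorem to $A\circ\Phi_\eps$. For small $\eps\ne0$ it gives a nondegenerate zero $a_\eps$ of $A$ on $V_\eps$, which tends to $a$ as $\eps\to0$.

Any finite set of such zeros $a$ therefore yields, for small $\eps$, as many distinct nondegenerate zeros on $V_\eps$. Hence it has at most $d^{k+1}$ elements.
\end{proof}

\section{Dual Pontryagin classes}\label{s-dual}

In this section $M$ is oriented, $4$ divides $n$, and cohomology has rational coefficients. The dual Pontryagin classes are defined by
$$1+\bar p_1+\bar p_2+\cdots=(1+p_1+p_2+\cdots)^{-1}.$$
For $I=(i_1,\dots,i_q)$ with sum $n/4$, put $\bar p_I(M)=\langle\bar p_{i_1}\cdots\bar p_{i_q},[M]\rangle$. We first express this number as an Euler number, and then count zeros.

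Let $V\subset\C^N$ be the cone over $X$. It has dimension $n+1$ and degree $d$. The spaces $E_{[x]}=T_xV$, for $[x]\in M$, form a complex subbundle $E$ of $M\times\C^N$ of rank $n+1$. Let $Y$ be the fibre product over $M$ of $q$ copies of the bundle $P(E)$ of complex lines in $E$:
$$Y=\{([x],[v_1],\dots,[v_q])\in M\times(\C P^{N-1})^q\mid v_1,\dots,v_q\in T_xV\}.$$
This is a closed oriented manifold of real dimension $(2q+1)n$. Let $L_j$ be the line bundle on $Y$ whose fibre is the dual of $\C v_j$, and set
$$F=\bigoplus_{j=1}^q L_j^{\oplus(n+2i_j)}.$$
The real rank of $F$ is $2qn+4\sum i_j=\dim Y$.

\begin{lemma}\label{euler}
The Euler number of $F$ is $(-1)^{n/4}\,\bar p_I(M)$.
\end{lemma}

\begin{proof}
The bundle $E$ contains the tautological line bundle $\lambda=\cO(-1)|_M$, and
$$TM\otimes\C=TX|_M=\Hom(\lambda,E/\lambda).$$
Since $\lambda$ is the complexification of a real line bundle, $c_1(\lambda)=0$ rationally. Hence $c(E)=c(TM\otimes\C)=\sum(-1)^ip_i$. Writing $c(E)^{-1}=\sum s_a$ with $s_a\in H^{2a}(M)$, we get $s_{2i}=(-1)^i\bar p_i$.

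Let $\xi$ be the first Chern class of the dual tautological bundle on $P(E)$. Integration along the fibres of $P(E)\to M$ sends $\xi^{n+a}$ to $s_a$. This standard formula follows from the relation $\sum_ic_i(E)\xi^{n+1-i}=0$ \cite[\S20]{BT}, since $\xi^n$ integrates to $1$ and lower powers to $0$. Applying it to each of the $q$ factors of $Y$, we find
$$\langle e(F),[Y]\rangle=\Bigl\langle\prod_jc_1(L_j)^{n+2i_j},[Y]\Bigr\rangle=\Bigl\langle\prod_js_{2i_j},[M]\Bigr\rangle=(-1)^{n/4}\,\bar p_I(M).\qedhere$$
\end{proof}

\begin{proposition}\label{dual}
For $I=(i_1,\dots,i_q)$ one has $|\bar p_I(M)|\le d^{2q+1}$.
\end{proposition}

\begin{proof}
Complex linear maps $B_j:\C^N\to\C^{n+2i_j}$, restricted to the lines $\C v_j$, define a section of $F$. Sections of this form span every fibre, so by Sard's theorem one of them is transverse to the zero section. Its zero set $Z$ is finite, and $|\bar p_I(M)|\le\#Z$ by Lemma \ref{euler}.

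Choose a linear form $\ell$ with real coefficients that vanishes on none of the lines $[x],[v_j]$ occurring in $Z$. On the open subset of $Y$ where $\ell$ is nonzero on all $q+1$ lines, normalize by $\ell(x)=\ell(v_j)=1$. Then $x$ is real, and $v_j=u_j+\sqrt{-1}\,w_j$ with $u_j,w_j$ real vectors of $T_xV$. This identifies the open subset with the set of real points $(x,u_1,w_1,\dots,u_q,w_q)$ of $T^{2q}V$ satisfying
\begin{equation}\label{norm}
\ell(x)=1,\qquad\ell(u_j)=1,\qquad\ell(w_j)=0\qquad(1\le j\le q).
\end{equation}
These $2q+1$ equations have independent differentials on $T^{2q}V$, because $\ell$ is nonzero on $T_xV$, which contains $x$. If $L_j$ is trivialized by $\ell$, the vanishing of our section reads
\begin{equation}\label{zero}
\operatorname{Re}B_j(u_j+\sqrt{-1}\,w_j)=\operatorname{Im}B_j(u_j+\sqrt{-1}\,w_j)=0\qquad(1\le j\le q).
\end{equation}
These are $(2q+1)n$ real linear equations in the $u_j$ and $w_j$.

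Together, \eqref{norm} and \eqref{zero} define an affine map $A$ with real coefficients and $(2q+1)(n+1)$ components. By transversality, the points of $Z$ are nondegenerate zeros of $A$ on the real locus of $T^{2q}V$. At a real point, the differential of $A$ on $T^{2q}V$ is the complexification of its differential on the real locus. So these zeros are also nondegenerate on $T^{2q}V$, and Lemma \ref{secant} gives $\#Z\le d^{2q+1}$.
\end{proof}

\section{Proof of the main theorem}\label{s-proof}

Expanding $(1+\bar p_1+\bar p_2+\cdots)^{-1}$ as a geometric series gives
$$p_i=\sum_{s=1}^i(-1)^s\sum_{\substack{a_1+\dots+a_s=i\\ a_1,\dots,a_s\ge1}}\bar p_{a_1}\cdots\bar p_{a_s},$$
where the inner sum has $\binom{i-1}{s-1}$ terms. Substitute this in $p_{i_1}\cdots p_{i_q}$ and apply Proposition \ref{dual} to each monomial. We obtain
$$|p_I(M)|\le d\prod_{j=1}^q\sum_{s=1}^{i_j}\binom{i_j-1}{s-1}d^{2s}=d\prod_{j=1}^qd^2(d^2+1)^{i_j-1}\le d\,(d^2+1)^{n/4}.$$

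By Wall's theorem \cite{Wall}, two closed oriented $n$-manifolds with the same Pontryagin and Stiefel--Whitney numbers are oriented cobordant. There are $\nu(n)$ Stiefel--Whitney numbers, each taking two values. There are $\nu(n/4)$ Pontryagin numbers, each an integer in the range just found. This gives the bound on the number of cobordism classes. \qed

\begin{remark}
For $n=4$, Proposition \ref{dual} and the signature formula $3\sigma(M)=p_1(M)$ give $|\sigma(M)|\le d^3/3$.
\end{remark}

\begin{remark}
We do not know the best exponent of $d$ in Theorem \ref{main}, but it is at least half of $n/2+1$. Indeed, let $n=4k$ and let $S\subset\C P^{2k+1}$ be a smooth hypersurface of degree $e$. Exchanging the factors of $S\times\overline S$ defines a real structure with real locus $S$, and the Segre embedding has real degree $\binom{4k}{2k}e^2$. On the other hand $\langle p_1^k,[S]\rangle=e(2k+2-e^2)^k$, which has order $e^{n/2+1}$.
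\end{remark}

\section{Betti numbers}\label{s-betti}

We prove Theorem \ref{betti} by the pencil argument of \cite[\S2.1]{Kh}, using Lemma \ref{secant} to count critical points. The cases $n=0$ and $d=1$ are clear, so assume $n\ge1$ and $d\ge2$, and argue by induction on $n$.

Take general linear forms $\ell_0,\ell_1$. They define a Lefschetz pencil \cite[\S\S1--2]{Lam}: both hyperplanes and their intersection are transverse to $X$, and the affine function $f=\ell_1/\ell_0$ has only nondegenerate critical points on the affine variety $U=X\setminus\{\ell_0=0\}$. Let $\mu$ be their number.

Choose a linear map $\rho$ from the ambient affine space to $\C^n$ that gives local coordinates on $U$ at all these points. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and consider on $T^nU$ the $n(n+1)$ affine equations
$$\rho(v_j)=e_j,\qquad df(v_j)=0\qquad(1\le j\le n).$$
Near a critical point, the first group cuts out the coordinate frame $v_j=\partial/\partial\rho_j$ transversally, and the second group then reads $\partial f/\partial\rho_j=0$. Each critical point thus gives a nondegenerate zero, and $\mu\le d^{n+1}$ by Lemma \ref{secant}.

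On the blow-up $\widetilde X$ of $X$ along the base locus of the pencil, $f$ extends to a map to $\C P^1$ with the same critical points. Compose it with the height function of the sphere with poles $0$ and $\infty$. The result is a Morse--Bott function whose critical set consists of $\mu$ points and two smooth hyperplane sections $X_0,X_\infty$. The map $\widetilde X\to X$ has degree one, so it induces an injection in mod $2$ cohomology. The Morse--Bott inequalities and the induction hypothesis now give
$$b(X)\le b(\widetilde X)\le b(X_0)+b(X_\infty)+\mu\le2nd^n+d^{n+1}\le(n+1)d^{n+1}.$$
The statement on real loci follows from Smith's inequality $b(X(\R))\le b(X(\C))$. \qed

\end{document}
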